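# Failure of base change for canonical sheaves: all defect functions, and stable families with normal fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patakfalvi showed that the relative canonical sheaf of a smoothing of a normal variety need not commute with base change. We determine exactly which numerical patterns of failure occur for its reflexive powers, in every characteristic and every dimension at least three. We then show that in each positive characteristic base change fails even for smoothings of terminal varieties. Finally, it fails for stable families of normal threefolds whose special fibre has invertible canonical sheaf, in every positive and mixed characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $(B,0)$ be a pointed smooth curve over $k$, or the spectrum of a complete discrete valuation ring with residue field $k$. Let $t$ be a local parameter at $0$.

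For a flat family $X\to B$ of normal varieties, let $\omega^{[m]}_{X/B}$ be the $m$-th reflexive power of $\omega_{X/B}$. There are natural injections
$$\rho_m:\ \omega^{[m]}_{X/B}|_{X_0}\longrightarrow \omega^{[m]}_{X_0}\qquad(m\in\mathbb Z),$$
which are isomorphisms on the smooth locus. If $\rho_m$ is not an isomorphism, its source is not $S_2$, so the two sheaves are not even abstractly isomorphic.

We consider two kinds of such families. In both, $X\to B$ is projective and $K_{X/B}$ is $\mathbb Q$-Cartier and relatively ample.

* The family is a **one-point smoothing** if $B$ is open in $\mathbb A^1_k$ and $X\to B$ is smooth away from one point $x\in X_0$. Its *depth* is $\operatorname{depth}\mathcal O_{X_0,x}$. Its *index* $r$ is the Cartier index of $K_{X/B}$. Its *defect function* is $\delta(m)=\operatorname{length}\operatorname{coker}\rho_m$, which depends only on $m$ modulo $r$.
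* The family is **stable** if its geometric fibres are normal and log canonical (lc), and $(X,X_b)$ is lc for every closed point $b$.

The dimension of a family means the dimension of its fibres.

### Previous results

In characteristic zero, the main theorem of Patakfalvi [Pa] gives, for all $n>j\ge2$, a smoothing of an $n$-dimensional normal isolated singularity of depth $j$ with $K_{X/B}$ $\mathbb Q$-Cartier and $\delta(1)>0$. He also proves that depth $n-1$ forces $\delta(1)>0$, and that smaller depth does not.

Lee and Nakayama [LN] give general criteria for base change of the powers $\omega^{[m]}_{X/B}$. For smoothings of rational complex surface singularities, Park and Shin [PSh] give a formula for all $\delta(m)$. It implies $\delta(m)=\delta(1-m)$.

The strongest positive result is due to Kollár and Kovács [KK2], extending [KK1, PS]. For families over a field, $\rho_1$ is an isomorphism if $X_0$ is Du Bois in characteristic zero (for example lc), or $F$-anti-nilpotent in characteristic $p$ (for example $F$-pure). Under the same hypotheses, a limit of Cohen–Macaulay (CM) varieties is CM.

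In characteristic $p$ there are terminal singularities that are not CM [To, Ya, Po]. Kollár [K2] and Posva [Po] constructed degenerations with $(X,X_0)$ lc whose special fibre is not $S_2$. These examples do not decide what happens when the special fibre is normal.

### New results

**Theorem A.** *Let $k$ have any characteristic. Let $n\ge3$, $2\le j\le n$, $r\ge2$, and let $\delta:\mathbb Z/r\to\mathbb Z_{\ge0}$ be a function. A one-point smoothing of dimension $n$, depth $j$, index $r$ and defect function $\delta$ exists if and only if*

1. *$\delta(0)=0$;*
2. *$\delta(1)=0$ when $j=n$;*
3. *$\delta(1)>0$ when $j=n-1$.*

In the omitted case $r=1$, the defect function is zero. Patakfalvi's main theorem follows by choosing any admissible $\delta$ with $\delta(1)>0$. Theorem A also shows that $\rho_1$ can have a cokernel of any positive length while $\rho_m$ is an isomorphism for all $m\not\equiv1\pmod r$.

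**Theorem B.** *Let $\operatorname{char}k=p>0$ and $j\ge2$. For every sufficiently large $n$ there is a stable one-point smoothing of dimension $n$ and depth $j$ such that $X_0$ is **terminal** and*
$$\omega_{X/B}|_{X_0}\not\cong\omega_{X_0}.$$
*For $j=2$ there are examples with $n=5p$ if $p$ is odd, and with $n=15$ if $p=2$.*

In particular, every positive characteristic has smoothable isolated terminal singularities that are not CM.

**Theorem C.** *Let $\operatorname{char}k=p>0$, and let $B$ be $\operatorname{Spec}k[[t]]$ or $\operatorname{Spec}W(k)[\zeta_p]$. For every $n\ge3$ there is a stable family $X\to B$ of dimension $n$ such that*

1. *the geometric generic fibre is CM, but $X_0$ is not;*
2. *$\omega_{X_0}$ is an ample line bundle, but $K_{X/B}$ has Cartier index $p$;*
3. *$\rho_m$ is an isomorphism if and only if $p\mid m$.*

Thus the lc case of the Kollár–Kovács theorem fails for threefolds, however large $p$ is. Dimension three is minimal, because normal surfaces are CM. For $n=3$ and $p>5$ one cannot make $X_0$ klt, because such threefolds are CM [ABL]. The generic fibre in Theorem C is singular, and we do not claim that the dimensions in Theorem B are minimal.

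Shimomoto, Taniguchi and Tavanfar [STT, Problem 2] ask whether a local ring $R$ is quasi-Gorenstein whenever $R/tR$ is a quasi-Gorenstein *normal* domain for some nonzerodivisor $t$. The local rings in Theorem C give a negative answer in every positive and mixed characteristic.

## 2. Preliminaries

### Local cohomology

For a nonzerodivisor $f$ in the maximal ideal of a local or positively graded ring $R$, there are exact sequences
$$0\to H^i_{\mathfrak m}(R)/fH^i_{\mathfrak m}(R)\to H^i_{\mathfrak m}(R/f)\to \ker\big(f\mid H^{i+1}_{\mathfrak m}(R)\big)\to0. \tag{1}$$
The right term is nonzero if $H^{i+1}_{\mathfrak m}(R)\ne0$. The left term is nonzero if $H^i_{\mathfrak m}(R)$ is nonzero and has finite length. At an isolated singularity of a variety, $H^i_{\mathfrak m}(R)$ has finite length for all $i<\dim R$.

**Lemma 1** (cf. [Pa]). *For a one-point smoothing of dimension $n$,*
$$\operatorname{coker}\rho_m\cong\ker\big(t\mid H^2_x(\omega^{[m]}_{X/B})\big).$$
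*Moreover, $\delta(1)>0$ if and only if $H^n_x(\mathcal O_X)\ne0$.*

*Proof.* The cokernel has finite length, and $\omega_{X_0}^{[m]}$ has depth at least two at $x$. So the cokernel is $H^1_x(\omega^{[m]}_{X/B}|_{X_0})$. Since $H^1_x(\omega^{[m]}_{X/B})=0$, the long exact sequence for multiplication by $t$ gives the first claim.

By local duality, (1) with $i=n$ gives, after completion at $x$,
$$0\to\omega_X/t\omega_X\to\omega_{X_0}\to\big(H^n_x(\mathcal O_X)/t\big)^\vee\to0.$$
The last term has finite length, so it too is $H^1_x(\omega_X/t\omega_X)$. By Nakayama's lemma it vanishes exactly when $H^n_x(\mathcal O_X)$ does. ∎

### Cones

Let $V$ be a smooth projective variety of dimension $n\ge3$. Let $L$ be an ample line bundle with $K_V\sim_{\mathbb Q}-aL$ for some $a\in\mathbb Q$. Put $S=\bigoplus_{d\ge0}H^0(V,L^d)$, and let $v\in\operatorname{Spec}S$ be the vertex.

We use the following standard facts [K1, §3.1]. The ring $S$ is normal, and $\omega_S^{[m]}$ is invertible exactly when $\omega_V^m$ is a power of $L$. The resolution $\operatorname{Spec}_V\bigoplus_{d\ge0}L^d\to\operatorname{Spec}S$ has exceptional divisor $F\cong V$, with discrepancy $a-1$. Finally,
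$$H^{i+1}_v(\omega_S^{[m]})=\bigoplus_{d\in\mathbb Z}H^i(V,\omega_V^m\otimes L^d)\qquad(i\ge1). \tag{2}$$

The next lemma is a variant of Patakfalvi's pencil construction that works in all characteristics.

**Lemma 2.** *Suppose $\operatorname{depth}S_v\ge3$, and let $f\in S_e$, $e\geq1$, define a smooth divisor in $V$. There is a one-point smoothing of dimension $n$ with $\mathcal O_{X,x}\cong S_v$, under which $t\in S_{\ge e}\cdot S_v$. If $a-e>1$, it is stable and $X_0$ is terminal.*

*Proof.* The projective cone $P=\operatorname{Proj}S[z]$ is smooth away from $v$. Let $\mathcal I\subset\mathcal O_P$ be the ideal, cosupported at $v$, defined by $S_{>e}$. Take $u$ large and divisible, so that $\mathcal M=\mathcal O_P(u)$ is very ample, $K_P+\mathcal M$ is ample, and $H^0(\mathcal I\otimes\mathcal M)$ embeds $P\setminus v$.

Choose general sections
$$s_0\in k\cdot fz^{u-e}+H^0(\mathcal I\otimes\mathcal M),\qquad s_1\in H^0(\mathcal M).$$
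By Bertini's theorem, $\{s_0=0\}\setminus v$ and $\{s_1=0\}$ are smooth, and $s_1(v)\ne0$. So all but finitely many members of their pencil are smooth. Let
$$X=\{s_0=ts_1\}\subset P\times B,$$
where $B\subset\mathbb A^1$ omits the nonzero parameters of singular members.

Near $x=(v,0)$, the scheme $X$ is the graph of $s_0/s_1$. This gives the assertions about $\mathcal O_{X,x}$ and $t$. The fibre $X_0$ has depth at least two at $x$, so it is normal. The fibres are connected, being ample divisors in $P$. By adjunction, $K_{X/B}$ is $\mathbb Q$-Cartier and relatively ample.

Let $\beta:\widetilde P\to P$ be the resolution above, and view $X_0$ as a divisor in $P$. The leading form of $s_0$ at $v$ is a nonzero multiple of $f$. Thus $\beta^*X_0=\widetilde X_0+eF$, and $\widetilde X_0\cap F=\{f=0\}$ as schemes. Hence $\widetilde X_0$ is smooth and transverse to $F$, and
$$K_{\widetilde P}+\widetilde X_0=\beta^*(K_P+X_0)+(a-e-1)F.$$
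If $a-e>1$, this shows that $(X,X_0)$ is lc. Restricting to $\widetilde X_0$ shows that $X_0$ is terminal. ∎

### Quotients by foliations

Let $U$ be smooth over a field or a discrete valuation ring of characteristic $p$. Let $\mathcal F$ be a line subbundle of the relative tangent bundle that is closed under $p$-th powers.

Locally $\mathcal F$ has a generator $\partial$ with $\partial s=1$ for some function $s$. Then $\partial^p=0$ and $\mathcal O_U=\bigoplus_{i<p}(\ker\partial)s^i$. So the quotient $q:U\to U/\mathcal F$ is finite and flat of degree $p$, commutes with base change, and has smooth target. Over an algebraically closed field, $\ker dq=\mathcal F$ and
$$q^*\omega_{U/\mathcal F}\cong\omega_U\otimes\mathcal F^{1-p}; \tag{3}$$
see [Ek].

For any finite flat morphism $q$ of degree $p$, taking norms shows that the kernel of $q^*$ on Picard groups is killed by $p$.

## 3. Proof of Theorem A

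Condition 1 is clearly necessary. Since $\operatorname{depth}\mathcal O_{X,x}=j+1$, conditions 2 and 3 are necessary by Lemma 1.

Now assume the three conditions. As in [Pa], we use a complete intersection in a product of Calabi–Yau hypersurfaces. The new point is to encode $\delta$ in the subset sums of its degrees.

**Step 1: the degrees.** Make a list $m_1,\dots,m_s$ of nonzero classes modulo $r$ in which each class $m$ occurs $\delta(m)$ times. If $j=n-1$, omit one occurrence of $1$. Put $c=j+s(j-1)$. Partition $\{1,\dots,c\}$ into blocks $I_0,I_1,\dots,I_s$, with $|I_0|=j$ and $|I_\nu|=j-1$ for $\nu\ge1$.

We claim there are positive integers $M,d_1,\dots,d_c$ with the following properties, where $d_I=\sum_{i\in I}d_i$ and $\sigma=d_1+\dots+d_c$.

* (a) $M\mid d_I$ if and only if $I$ is a union of blocks.
* (b) Modulo $rM$, we have $\sigma\equiv M$ and $d_{I_\nu}\equiv m_\nu M$ for $\nu\ge1$.
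* (c) If $d_I=d_{I'}$, then $|I|=|I'|$.

Take a prime $M>2^c$, and consider the subspace of $\mathbb F_M^c$ on which all block sums vanish. If $I$ is not a union of blocks, the sum over $I$ is a nonzero linear form on this subspace. Fewer than $M$ hyperplanes cannot cover the subspace, so some vector satisfies (a). Lift it to $\mathbb Z^c$. Changing one entry in each block by a multiple of $M$ achieves (b). Adding the same large multiple of $rM$ to every entry achieves (c) and positivity.

**Step 2: the variety.** Let $Z$ be the product of two smooth projective hypersurfaces with trivial canonical bundle, of dimensions $j$ and $n+c-j$. Let $\mathcal O_Z(1)$ be the Segre polarization. By the Künneth formula, $H^q(Z,\mathcal O(d))=0$ for $0<q<n+c$ and $d\ne0$. For $d=0$, the cohomology in this range consists of one line in degree $j$ and one line in degree $n+c-j$.

Let $V\subset Z$ be a general complete intersection of degrees $d_1,\dots,d_c$. It is smooth and connected of dimension $n$, with $\omega_V=\mathcal O_V(\sigma)$. We claim that for $0<i<n$,
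$$h^i(V,\mathcal O(d))=\#\{I:|I|=j-i,\ d_I=d\}+\#\{J:|J|=i+j-n,\ d_J=\sigma-d\}. \tag{4}$$

The Koszul resolution gives a spectral sequence
$$E_1^{-u,q}=\bigoplus_{|I|=u}H^q(Z,\mathcal O(d-d_I))\Longrightarrow H^{q-u}(V,\mathcal O(d)).$$
By (c), the nonzero terms with $0<q<n+c$ lie in one column, so no differential joins two of them. The row $q=0$ lies in total degrees $\le0$, and the row $q=n+c$ lies in total degrees $\ge n$. Differentials raise total degree by one and never raise $q$. Hence no nonzero differential enters or leaves a term of total degree $1,\dots,n-1$. Counting these terms gives (4), where $J$ is the complement of the Koszul index set.

**Step 3: the cone.** Take $L=\mathcal O_V(rM)$, with section ring $S$. By (b), $\omega_S$ has index exactly $r$. By (2),
$$H_v^{i+1}(\omega_S^{[m]})=\bigoplus_{d\equiv mM\ (\mathrm{mod}\ rM)}H^i(V,\mathcal O(d)).$$
For these $d$, the sets counted in (4) have at most $j-1$ elements, and their sums are divisible by $M$. By (a), each is empty or one of $I_1,\dots,I_s$. The following table therefore lists all contributions with $0<i<n$. Each has dimension one.

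| Set | $i$ | $m \bmod r$ |
|---|---|---|
| $I=\varnothing$ (only if $j<n$) | $j$ | $0$ |
| $I=I_\nu$, $1\le\nu\le s$ | $1$ | $m_\nu$ |
| $J=\varnothing$ (only if $j<n$) | $n-j$ | $1$ |
| $J=I_\nu$, $1\le\nu\le s$ | $n-1$ | $1-m_\nu$ |

Consider $m=0$. If $j<n$, the least $i$ that occurs is $j$. If $j=n$, none occurs, because no $m_\nu$ equals $1$. In both cases $\operatorname{depth}S_v=j+1\ge3$.

Consider $i=1$. Since $j\ge2$ and $n\ge3$, only the second row contributes, together with the third when $j=n-1$. Thus $\dim_kH^2_v(\omega_S^{[m]})=\delta(m)$.

Choose $e$ so large that $S_{\ge e}$ annihilates these finite-dimensional graded modules for $0\le m<r$. Apply Lemma 2 to a general $f\in S_e$. The resulting smoothing has depth $j$ and index $r$. By Lemma 1, its defect function is $\delta$. ∎

## 4. Proof of Theorem B

Let
$$A=k[x_1,\dots,x_N],\qquad D=\sum_i x_i^2\frac{\partial}{\partial x_i},\qquad R=\ker D.$$
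Then $D^p=0$. The ring $R$ is a normal graded domain, finite over $k[x_1^p,\dots,x_N^p]$. Posva [Po] used this ring to produce terminal singularities that are not $S_3$.

We compute the degrees of its local cohomology. A Veronese subring then removes the low cohomology, which would make hypersurface sections non-normal, and keeps the high cohomology needed in Lemma 1.

Define $w_{2\nu}=\nu p$ and $w_{2\nu+1}=\nu p+1$ for $\nu\ge0$.

**Lemma 3.** *For $1\le i\le N-2$, the module $H^{i+1}_{R_+}(R)$ is one-dimensional and lies in degree $-w_i$.*

*Proof.* We use the method of Ellingsrud and Skjelbred [ES]. Let $\Lambda=k[D]/(D^p)$, a Hopf algebra with $D$ primitive. Since
$$D^{p-1}x_i^{\nu p+1}=(p-1)!\,x_i^{\nu p+p},$$
the $\Lambda$-module $x_ik[x_i]$ is free on the elements $x_i^{\nu p+1}$. The tensor product over $k$ of a free $\Lambda$-module with any $\Lambda$-module is free. Hence $A=\bigotimes_i k[x_i]$ is the direct sum of the constants and a free $\Lambda$-module.

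Consider the complex of graded $R$-modules
$$C^\bullet:\quad A\xrightarrow{D}A(1)\xrightarrow{D^{p-1}}A(p)\xrightarrow{D}A(p+1)\longrightarrow\cdots,\qquad C^i=A(w_i).$$
It follows that $H^0(C^\bullet)=R$ and $H^i(C^\bullet)=k(w_i)$ for $i\ge1$.

Each $C^i$ has depth $N$, so the local hypercohomology of $C^\bullet$ vanishes in degrees below $N$. The spectral sequence $E_2^{u,i}=H^u_{R_+}(H^i(C^\bullet))$ converging to it is supported on the two axes. So the transgression $k(w_i)\to H^{i+1}_{R_+}(R)$ is an isomorphism for $1\le i\le N-2$. ∎

Let $Y=\operatorname{Proj}R$. The natural map $q:\mathbb P^{N-1}\to Y$ is a homeomorphism. Let $\Sigma\subset\mathbb P^{N-1}$ be the finite set of points whose nonzero coordinates are all equal, and put $Y^\circ=Y\setminus q(\Sigma)$.

**Lemma 4.** *The variety $Y^\circ$ is smooth. Over it, $\mathcal O_Y(1)$ is invertible, and the punctured cone is the associated $\mathbb G_m$-bundle. Moreover,*
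$$K_{Y^\circ}\sim_{\mathbb Q}\mathcal O_{Y^\circ}(-(N-p+1)).$$
*For $\ell\ge2$, the linear system $R_{p\ell}$ is base point free on $Y$ and defines a morphism that is unramified on $Y^\circ$.*

*Proof.* Let $y\notin\Sigma$ be a closed point. After renumbering, $x_1x_2(x_1-x_2)$ does not vanish at $y$. Put
$$h=\frac{x_1x_2}{x_1-x_2},\qquad s=\frac h{x_1},\qquad u_i=h\Big(\frac1{x_i}-\frac1{x_1}\Big)=\frac{x_2(x_1-x_i)}{x_i(x_1-x_2)}\quad(i\ge3).$$
If $x_i(y)=0$, replace $u_i$ by its reciprocal. Since $D(1/x_i)=-1$ and $1/h=1/x_2-1/x_1$, we have
$$Dh=Du_i=0,\qquad Ds=-h.$$

On the chart $x_1=1$, the function $s$ is a Möbius transform of $x_2$. For fixed $x_2$, each $u_i$ is a Möbius transform of $x_i$. So $s,u_3,\dots,u_N$ are étale coordinates near $y$.

After inverting a suitable homogeneous $p$-th power, $A$ becomes $A'[h^{\pm1}]$, where $A'$ is the degree zero part. The derivation $D$ becomes $-h\,\partial/\partial s$. Thus $R$ becomes $R'[h^{\pm1}]$, where $R'=\ker(\partial/\partial s\mid A')$ is smooth with étale coordinates $s^p,u_3,\dots,u_N$. Since $\deg h=1$, this proves the first two sentences.

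The same computation shows that, off $\Sigma$, the map $q$ is the quotient by the line subbundle $\mathcal O(-1)\subset T_{\mathbb P^{N-1}}$ defined by $D$. Formula (3) gives $q^*\omega_{Y^\circ}\cong\mathcal O(-N+p-1)$. Taking norms gives the formula for $K_{Y^\circ}$.

The system $R_{p\ell}$ is base point free because it contains every $x_i^{p\ell}$. Write $u_i=Q/Q'$ with $Q,Q'$ quadrics and $Q'(y)\ne0$. Then $u_i=Q(Q')^{p-1}/(Q')^p$ is a ratio of elements of $R_{2p}$. Also $s^p=x_2^p/(x_1-x_2)^p$. Multiplying numerators and denominators by powers of $x_1^p$, we express each étale coordinate on $Y^\circ$ as a ratio of elements of $R_{p\ell}$ with denominator nonzero at $y$. So the morphism is unramified at $q(y)$. ∎

**Proposition 5.** *Let $\ell\ge2$, and let $b$ be the least positive integer with $\ell\mid w_b$. Let $n\ge3$ and $2\le j<b$, and put $N=n+1+b-j$. Suppose that*

* (i) *$\ell\mid w_i$ for some $i$ with $n-1\le i\le N-2$;*
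* (ii) *$N-p+1>(b-j+1)p\ell+\ell$.*

*Then there is a stable one-point smoothing of dimension $n$ and depth $j$ with $X_0$ terminal and $\delta(1)>0$.*

*Proof.* The Veronese ring $R^{(\ell)}=\bigoplus_dR_{d\ell}$ is normal. By Lemma 3, for $1\le i\le N-2$ we have
$$H^{i+1}_{\mathfrak m}(R^{(\ell)})\ne0\iff \ell\mid w_i.$$
By (i), $b\le N-2$. So $R^{(\ell)}$ has depth $b+1$ at the vertex.

Put $c=b-j\ge1$, and choose general $f_1,\dots,f_c,f\in R_{p\ell}$. The divisor of $f_1$ avoids $q(\Sigma)$. In any characteristic, the pullback of a general hyperplane under an unramified morphism from a smooth variety is smooth [Jo, Théorème 6.3]. So by Lemma 4, all the successive intersections in $Y$ are smooth. In particular, $V=\{f_1=\dots=f_c=0\}$ is smooth and projective of dimension $n$, and $f$ defines a smooth divisor on it.

For $1\le u\le c$, the ring $R^{(\ell)}/(f_1,\dots,f_u)$ is regular away from the vertex. We show by induction that it is a normal domain of depth $b+1-u$. The element $f_u$ is nonzero in the preceding domain, so the depth drops by exactly one. It remains at least three. Serre's criterion gives normality, and a normal connected graded ring is a domain.

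Thus $S=R^{(\ell)}/(f_1,\dots,f_c)$ has depth $j+1\ge3$. Consequently $V$ is connected, and $S$ is the full section ring of $L=\mathcal O_Y(\ell)|_V$.

By (i), $H^{n+u}_{\mathfrak m}(R^{(\ell)})\ne0$ for some $0\le u\le c$. Use the right term of (1) for the first $u$ cuts and the left term for the remaining cuts. The finite length condition holds because all these rings have dimension greater than $n$, and their local cohomology below the top degree has finite length by Lemma 3 and (1). We get $H^n_v(S)\ne0$.

By Lemma 4 and adjunction, $K_V\sim_{\mathbb Q}-aL$ with
$$a=\frac{N-p+1-cp\ell}{\ell}.$$
The element $f$ has degree $e=p$ in $S$, and (ii) says exactly that $a-e>1$. Lemmas 2 and 1 finish the proof. ∎

**Choice of parameters.** Fix $p$ and $j$, and let $n$ be large. Choose $\ell\equiv-1\pmod p$ such that
$$j<\ell\le\sqrt{n/(2p)}$$
and $\ell$ divides none of $w_{n-j},\dots,w_{n-2}$. This is possible because the number of candidates grows like $\sqrt n$, while those $j-1$ positive integers have only $n^{o(1)}$ divisors.

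Put $\nu_0=((p-1)\ell-1)/p$. Then $\ell\mid w_{2\nu}$ exactly when $\nu\equiv0\pmod\ell$, and $\ell\mid w_{2\nu+1}$ exactly when $\nu\equiv\nu_0\pmod\ell$. Hence
$$b=2\nu_0+1,\qquad \ell\le b<2\ell,\qquad \ell\mid w_i\iff i\equiv0\text{ or }b\pmod{2\ell}.$$
In particular $j<b$, and any $b$ consecutive positive integers contain an index $i$ with $\ell\mid w_i$. Apply this to $n-j,\dots,N-2$. By the choice of $\ell$, this index is at least $n-1$, which proves (i). Condition (ii) follows from
$$(b-j+1)p\ell+\ell\le(2\ell-2)p\ell+\ell\le n-p<N-p+1.$$

For the explicit examples with $j=2$, take $(\ell,n)=(2,5p)$ if $p$ is odd, and $(\ell,n)=(3,15)$ if $p=2$. In both cases $b=3$ and $N=n+2$, and (ii) holds. For odd $p$, condition (i) holds because $w_i$ is even when $i\equiv0,3\pmod4$ and $n$ is odd. For $p=2$, it holds because $w_{15}=15$. This proves Theorem B. ∎

## 5. Proof of Theorem C

We take a relative cone over a family of elliptic surfaces in which $p$ tame multiple fibres merge into one wild fibre. Such degenerations go back to Katsura and Ueno [KU]. Relative cones over elliptic surfaces, and the effect of wild fibres on depth, appear in [K2] and [ABP].

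Let $B$ be as in Theorem C, and let $C=\mathbb P^1_B$ have coordinate $z$. A bar denotes the geometric generic fibre over $B$.

**Proposition 6.** *There are a smooth projective family of connected surfaces $T\to B$ and a $B$-morphism $\pi:T\to C$ such that*

* (a) *the general fibres of $\pi_0$ and $\bar\pi$ are smooth connected curves of genus one;*
* (b) *$\omega_{T/B}^{p}\cong\pi^*\mathcal O(p(p-3))$ and $\omega_{T_0}\cong\pi_0^*\mathcal O(p-3)$;*
* (c) *$\bar\pi$ has exactly $p$ multiple fibres $pG_1,\dots,pG_p$, and $R^1\bar\pi_*\mathcal O$ is locally free.*

*Proof.* It suffices to check the first isomorphism in (b) on $\bar T$. Indeed, $T_0$ is a principal prime divisor in the regular scheme $T$, so $\operatorname{Pic}T\to\operatorname{Pic}\bar T$ is injective.

*Equal characteristic.* On the universal deformation of a supersingular elliptic curve, the Hasse invariant has a simple zero [KM, 12.4.3]. Extracting a $(p-1)$-th root gives an elliptic curve $E\to B$ with a nowhere vanishing invariant vector field $\partial_E$ satisfying $\partial_E^p=t^{p-1}\partial_E$.

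On $E\times_B\mathbb P^1_B$ put
$$D=\partial_E+g\,\partial_x,\qquad g=x^p+tx.$$
Since $g\,\partial_x(g)=tg$, we have $D^p=t^{p-1}D$. In the coordinate $y=1/x$,
$$y^{p-2}D=y^{p-2}\partial_E-(1+ty^{p-1})\partial_y.$$
So $D$ spans a $p$-closed line subbundle $\mathcal F\cong\operatorname{pr}_2^*\mathcal O(2-p)$. Let $q:E\times_B\mathbb P^1_B\to T$ be the quotient, and define $\pi$ by $z=x^p$. Then $T$ is smooth over $B$. It is projective because it is finite over the Frobenius twist of $E\times_B\mathbb P^1_B$.

On either geometric fibre over $B$, the fibre of $\pi$ over $\xi^p$ pulls back to $p(E\times\xi)$. So it is the cycle $q_*(E\times\xi)$. If $\xi=\infty$ or $g(\xi)\ne0$, then $\mathcal F$ is everywhere transverse to $E\times\xi$, and $q$ embeds this curve. If $g(\xi)=0$, then $\mathcal F$ is tangent to the curve, and $q$ has degree $p$ on it. This proves (a). It also proves the first part of (c), since $g$ has $p$ distinct roots when $t\ne0$.

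Over $\mathbb A^1$ in the geometric generic fibre, $1-t^{1-p}D^{p-1}$ is an $\mathcal O_T$-linear projection from $q_*\mathcal O$ onto $\mathcal O_T$. So there $R^1\bar\pi_*\mathcal O$ is a direct summand of the torsion-free module $H^1(\bar E,\mathcal O)[x]$. The fibre at infinity is smooth, so (c) follows.

By (3),
$$q^*\omega_{\bar T}\cong\operatorname{pr}_2^*\mathcal O\big(-2+(p-1)(p-2)\big)\cong q^*\bar\pi^*\mathcal O(p-3).$$
Taking norms gives the first part of (b).

On the special fibre, $\pi_0^{-1}(\mathbb A^1)$ is the free quotient $(E_0\times\mathbb A^1)/\alpha_p$. Here $\alpha_p$ acts by translations on $E_0$ and by $x\mapsto x+\epsilon x^p$ on $\mathbb A^1$. The form $dx$ is invariant, so it descends to a generator of the relative canonical bundle over the elliptic curve $E_0/\alpha_p$. Hence $\omega_{T_0}$ is trivial away from the integral fibre at infinity. It is therefore a pullback from $\mathbb P^1_k$, and the first part of (b) determines its degree.

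*Mixed characteristic.* Let $E\to B$ be the base change of the canonical lift of an ordinary elliptic curve. It has a section of order $p$ with nonzero reduction. Put $\lambda=\zeta_p-1$. The Kummer–Artin–Schreier polynomial [SOS]
$$\Phi(y)=\lambda^{-p}\big((\lambda y+1)^p-1\big)$$
is monic, has integral coefficients, and reduces to $y^p-y$.

Let $\Gamma\subset\mathbb P^2_B$ be the closure of $z^{p-1}=\Phi(y)$. By the Jacobian criterion on the special fibre, it is a smooth plane curve of degree $p$ over $B$. It has the automorphism $y\mapsto\zeta_py+1$ of order $p$. The quotient map is $z:\Gamma\to C$, also on each fibre, and $\omega_{\Gamma/B}\cong z^*\mathcal O(p-3)$.

Let $T=(E\times_B\Gamma)/(\mathbb Z/p)$, where the group acts diagonally, by translation on $E$. The action is free, so $T$ is smooth and projective over $B$. Let $\pi$ be induced by $z$. Then (a) is clear, and norms give the first part of (b).

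The geometric generic cover is $(\lambda y+1)^p=1+\lambda^pz^{p-1}$. It is totally ramified over $p-1$ finite points and over infinity, and unramified elsewhere. In characteristic zero $R^1\bar\pi_*\mathcal O$ is locally free, so (c) holds.

The special cover is $y^p-y=z^{p-1}$. It is étale over $\mathbb A^1$ and has a single point over infinity. The invariant form $dz$ therefore has order $\deg\omega_{\Gamma_0}=p(p-3)$ at that point, and no other zeros or poles. Its product with an invariant form on $E_0$ descends to a rational two-form on $T_0$ with divisor $(p-3)\pi_0^*(\infty)$. This completes (b). ∎

By (b), $\bar\pi$ is relatively minimal. When $R^1\bar\pi_*\mathcal O$ is locally free, the canonical bundle formula [BM, Theorem 2] says that $K_{\bar T}-(p-1)\sum G_i$ is a pullback from the base. Its degree is $-2$ by (b). So for $1\le m\le p$,
$$\deg\bar\pi_*\omega_{\bar T}^m=-2m+p\left\lfloor\frac{m(p-1)}p\right\rfloor=m(p-3)-(p-m). \tag{5}$$

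**Step 1: the relative cone.** The map $\pi$ is flat, since $\pi_0$ and $\bar\pi$ are. By (a), $\pi_*\mathcal O_T=\mathcal O_C$, and the same holds for $\pi_0$ and $\bar\pi$.

By Serre vanishing, choose an ample line bundle $L$ on $T$ with
$$R^1\pi_*(\omega_{T/B}^m\otimes L^d)=0\qquad(0\le m\le p,\ d\ge1).$$
Then $H^1$ of these line bundles vanishes on every fibre of $\pi$. So their direct images are locally free and commute with base change. Serre duality on the fibres, with $m=1$, shows that $L^{-d}$ has no sections on any fibre. So $R^1\pi_*L^{-d}$ is locally free for $d\ge1$.

Put $\mathcal S=\bigoplus_{d\ge0}\pi_*L^d$ and $P=\operatorname{Proj}_C\mathcal S[w]$. Then $P$ is flat and projective over $B$. Its fibres $P_0$ and $\bar P$ are the corresponding relative cones over $T_0$ and $\bar T$, so they are normal threefolds. The natural map
$$\beta:\widetilde P=\mathbb P_T(\mathcal O\oplus L)\longrightarrow P$$
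contracts a section $F\cong T$ onto the vertex section $C\subset P$ by means of $\pi$. It is an isomorphism elsewhere.

In $\operatorname{Spec}_C\mathcal S$, the vertex section has codimension two, and its complement is a $\mathbb G_m$-bundle over $T$. The relative canonical sheaf of this complement is the pullback of $\omega_{T/B}$, via the logarithmic differential of the fibre coordinate. By (b), $\omega_{P/B}^{[p]}$ and $\omega_{P_0}$ are therefore invertible, and
$$K_{\widetilde P/B}+F=\beta^*K_{P/B}. \tag{6}$$
The same equality holds on the fibres over $B$.

**Step 2: base change.** On $\operatorname{Spec}_C\mathcal S$, the sheaf $\omega_{P/B}^{[m]}$ corresponds to
$$\bigoplus_{d\in\mathbb Z}\pi_*(\omega_{T/B}^m\otimes L^d),$$
and the same description holds on the special fibre. Let $1\le m\le p$. The terms with $d<0$ vanish in both cases, and those with $d>0$ commute with base change.

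For $d=0$, the sheaf $\pi_*\omega_{T/B}^m$ is reflexive of rank one, because $\pi$ is flat. Since $C$ is regular, it is a line bundle, with degree given by (5). Its restriction to $C_0$ injects into $\pi_{0*}\omega_{T_0}^m=\mathcal O(m(p-3))$. Thus for $P\to B$,
$$\operatorname{length}\operatorname{coker}\rho_m=p-m\qquad(1\le m\le p).$$
By periodicity, $\rho_m$ is an isomorphism exactly when $p\mid m$.

**Step 3: the geometric generic fibre is CM.** Localize $\bar{\mathcal S}$ at a closed point of $\bar C$ with local parameter $u$. Call the resulting graded ring $S$. Then $H^0_{S_+}(S)=H^1_{S_+}(S)=0$, and $H^2_{S_+}(S)$ is the stalk of
$$\bigoplus_{d\in\mathbb Z}R^1\bar\pi_*L^d.$$
This has no $u$-torsion, by (c) for $d=0$ and by Step 1 for $d\ne0$. Hence $H^0_{S_+}(S/u)=H^1_{S_+}(S/u)=0$. The two-dimensional graded ring $S/u$ is therefore CM. It follows that $\bar P$ is CM along the vertex section. It is smooth elsewhere.

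**Step 4: making the canonical class ample.** Fix $\ell\ge2$ prime to $p$. Take a very ample line bundle $\mathcal M$ on $P$ such that $K_{P/B}+(\ell-1)\mathcal M$ is ample and all sections of $\mathcal M^\ell|_{P_0}$ lift to $P$. Lift a general such section, and let $\Delta$ be its divisor.

By Bertini's theorem, $\Delta_0$ is smooth off the vertex curve. It meets that curve transversally, at points over which $\pi_0$ is smooth. So $\beta^*\Delta_0$ is smooth and transverse to $F_0$. By properness, $\beta^*\Delta$ and $\beta^*\Delta\cap F$ are smooth over $B$.

Let $\gamma:X\to P$ be the cyclic cover of degree $\ell$ branched along $\Delta$. It is finite and flat with Gorenstein fibres. So the geometric fibres of $X\to B$ are $S_2$, and $\bar X$ is CM. They are smooth in codimension one, hence normal. They are connected because $\gamma$ is totally ramified along $\Delta$. Also
$$\omega_{X/B}^{[m]}\cong\gamma^*\big(\omega_{P/B}^{[m]}\otimes\mathcal M^{m(\ell-1)}\big),$$
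and likewise on the fibres. Indeed, both sides are reflexive and they agree in codimension one.

It follows that $K_{X/B}$ is relatively ample, and that $\omega_{X/B}^{[p]}$ and $\omega_{X_0}$ are invertible. By faithful flatness and Step 2, $\rho_m$ is an isomorphism exactly when $p\mid m$. Since $\rho_1$ is not an isomorphism, $\omega_{X/B}$ is not invertible and $X_0$ is not CM.

Finally, $\widetilde X=X\times_P\widetilde P$ and the preimage $F_X$ of $F$ are smooth over $B$. By (6) and the ramification formula, $K_{\widetilde X/B}+F_X$ is the pullback of $K_{X/B}$, and likewise on the fibres. Since $F_X+\widetilde X_0$ has simple normal crossings, the pair $(X,X_0)$ and the geometric fibres are lc.

This proves Theorem C for $n=3$. For $n>3$, take the product over $B$ with a smooth canonically polarized hypersurface of relative dimension $n-3$. ∎
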